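# UNIVERSAL SCALING CONSTANTS OF BIFURCATION CASCADES AT NON-HARMONIC SADDLES, FOR STRAIGHT AND CURVED LIBRATING ORBITS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the periodic orbits created when a librating orbit in a two-dimensional potential approaches a barrier top of any finite order $m\ge2$. The orbit may be straight or curved, and no spatial symmetry is required. Under one non-degeneracy condition we prove that there is an infinite cascade of isochronous bifurcations. The scaling constant $\delta$ of its energies and the constants $\alpha,\beta$ of its orbit shapes obey $\alpha^2=\beta^m=\delta$. For $m=2$ this is Brack's law for Hénon-Heiles type potentials. For $m\ge3$ the cascade is self-similar under doubling of the generation number, and $\delta=2^{2m/(m-2)}$ is independent of the potential parameters. We also determine the stabilities of the new orbits, the limit of the rescaled Poincaré map, and the growth of its entropy. The diamagnetic Kepler problem is shown to obey the same law with $m=-1$.

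## 1. Introduction

Semiclassical trace formulae require knowledge of the classical periodic orbits and their bifurcations. This is hard to obtain near the top of a barrier, where infinitely many bifurcations can accumulate. Churchill *et al.* [1] proved that straight-line librations in Hénon-Heiles (HH) type potentials change stability infinitely often, and Heggie [2] explained the geometric progression of such transitions. Brack [3] discovered that the orbits born there are self-similar. For an orbit approaching one saddle, with curvatures $\omega^2$ across and $-\lambda^2$ along the orbit, he derived heuristically

$$\delta=e^{2\pi\lambda/\omega},\qquad \alpha=\beta=\sqrt\delta . \tag{1}$$

Later work described the new orbits by Lamé functions [4], obtained their asymptotic bifurcation energies and stability traces [5], identified transcritical bifurcations in the absence of mirror symmetry [6], and found such cascades in the three-rotor problem [7]. These cascades all involve straight orbits and harmonic saddles.

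There is also a rigorous theory of homoclinic loops to harmonic saddles, due to Lerman and Koltsova [8], Mielke *et al.* [9], and Grotta Ragazzo [10]. It writes the Poincaré map as a singular twist composed with a regular map, and it yields infinite families of periodic orbits. We borrow this decomposition. Its usual derivation, from Moser's convergent normal form, requires $\lambda\neq0$.

Ref. [3] closes by asking what happens for non-harmonic saddles and for curved orbits. It also notes that self-similarity had not been examined in the diamagnetic Kepler problem. In the present paper we treat all three cases. The main step is to use the longitudinal momentum as the time variable, which gives an exact decomposition of the Poincaré map at a saddle of any order. For harmonic saddles our results overlap with Refs. [3,5,8–10].

## 2. Saddles of arbitrary order

### 2.1. Setting and results

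Let $H=\frac12(p_x^2+p_y^2)+V(x,y)$, with $V$ smooth ($C^\infty$). Let the origin be a critical point at which $V=0$, $V_{xx}=\omega^2>0$ and $V_{xy}=0$. The valley floor $x=\xi(y)$ through the origin is defined by $V_x=0$. We assume

$$U(y)=V(\xi(y),y)=-a\,y^m+O(y^{m+1}),\qquad a>0,\quad m\ge2 . \tag{2}$$

For $m=2$ we have $a=\lambda^2/2$. We write the energy as $H=-\epsilon$, with small $\epsilon\ge0$, and put

$$\kappa=\frac12-\frac1m,\qquad c=\frac{\omega\sqrt{\pi/2}\;\Gamma(1+\kappa)}{m\,a^{1/m}\,\Gamma(\frac12+\kappa)},\qquad \Delta(\epsilon)=\frac{\epsilon^{1+\kappa}}{c}. \tag{3}$$

For $m=2$ this gives $c=\omega/2\lambda$. The sign $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants.

We assume that at $\epsilon=0$ there is an orbit A which is at rest at an outer turning point at $t=0$ and tends to the origin, from the side $y>0$, as $t\to\pm\infty$. We call A *straight* if it lies on the $y$ axis and $V_x(0,y)\equiv0$. It is then the limit of a family of librations A$_\epsilon$ on that axis.

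We consider the *single-turn* periodic orbits, which stay in a small phase-space neighborhood of A and the origin and follow A once per period. They are called librations if they retrace themselves, and rotations otherwise.

Two real numbers $b$ and $d_1$ are attached to A by Eq. (13) below. The first measures the exchange of energy between transverse and longitudinal motion during one turn. The second vanishes for straight orbits. Both are examined for concrete potentials in Sect. 3.

**Theorem.** *Let $b\ne0$. There are sequences $\epsilon_n^X$, for $X=R,L$, with*

$$\epsilon_n^X\sim C_X\,e^{-2\pi n\lambda/\omega}\quad(m=2),\qquad \epsilon_n^X\sim\Big(\frac{c}{\pi\kappa n}\Big)^{2m/(m-2)}\quad(m\ge3), \tag{4}$$

*such that the following holds for large $n$, where $\Delta_n=\Delta(\epsilon_n^L)$.*

**(a) Rotations.** *A time-reversed pair of rotations R$_n$ is born from a libration in a pitchfork bifurcation at $\epsilon_n^R$. It exists for all $0\le\epsilon<\epsilon_n^R$. There are no other single-turn rotations.*

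**(b) Librations.** *At $\epsilon=0$ the single-turn librations consist of two orbits L$_n$, L$'_n$ for each $n$.*

- *If A is straight, L$_n$ and L$'_n$ are the ends of one arc of librations. The arc has a single turning point in energy, at $\epsilon_n^L+o(\Delta_n)$, and crosses A$_\epsilon$ within $O(\Delta_n^2)$ of that energy. It forms a pitchfork if $V$ is even in $x$.*
- *If $d_1\neq0$, no continuous family of single-turn librations converges to A. Instead, L$_n$ and L$'_{n+1}$ are born together in a tangent bifurcation at $\epsilon_n^L+o(\Delta_n)$. At birth, their outer turning point lies at a distance $\asymp(\epsilon_n^L)^{(2+\kappa)/3}$ from that of A.*

**(c) Self-similarity.** *For an orbit of type $X$ and generation $n$ at $\epsilon=0$, let $y_n$ be the minimum of $y$ near the saddle. Let $x_n$ be the maximum of $|x-\xi(y)|$ during the following time $2\pi/\omega$. Then*

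$$x_n\sim\sqrt{2\epsilon_n^X}/\omega,\qquad y_n\sim(\epsilon_n^X/a)^{1/m}. \tag{5}$$

*Define $\delta,\alpha,\beta$ as the limiting ratios of $\epsilon_n^X,x_n,y_n$ between generations $n$ and $n+1$ if $m=2$, and between generations $n$ and $2n$ if $m\geq3$. Then*

$$\alpha^2=\beta^m=\delta,\qquad \delta=\begin{cases}e^{2\pi\lambda/\omega},&m=2,\\ 2^{2m/(m-2)},&m\ge3.\end{cases} \tag{6}$$

**(d) Stability.** *At $\epsilon=0$ the stability matrix M obeys, with the upper sign for rotations and the lower for librations,*

$${\rm tr\,M}\to2\pm4b\,\omega/\lambda\quad(m=2),\qquad {\rm tr\,M}\sim\pm8\pi\kappa\,b\,n\quad(m\ge3). \tag{7}$$

**(e) Limit map.** *Let $m\ge3$ and $\epsilon=\epsilon_n^L-\mu\Delta_n$. In a suitable complex coordinate, magnified by $\Delta_n^{-1/2}$, the Poincaré map converges with all derivatives, on bounded sets of $(W,\mu)$, to*

$$W\mapsto e^{2i(|SW|^2-\mu)}\,SW,\qquad SW=W-2b\,{\rm Im}\,W . \tag{8}$$

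**(f) Entropy.** *For $\epsilon>0$, the topological entropy of the Poincaré map on the set of trajectories that stay near A is $\kappa\ln(1/\epsilon)+O(1)$ as $\epsilon\to0$.*

For example, a cubic barrier top has $(\delta,\alpha,\beta)=(64,8,4)$, and a quartic one has $(16,4,2)$. The rest of this section contains the proof.

### 2.2. Normal form at the saddle

By the Morse lemma with parameter $y$, there is a coordinate $x'=(x-\xi(y))\,[1+O(|x|+|y|)]$ in which $V=\frac12\omega^2x'^2+U(y)$. Let $p'$ and $p$ be the momenta conjugate to $x'$ and $y$, and put

$$z=(\omega x'+ip')/\sqrt2,\qquad J=|z|^2 .$$

Then $\dot z=-i\omega\,\partial H/\partial\bar z$, and time reversal acts as $(y,p,z)\mapsto(y,-p,\bar z)$.

We give $y$ the weight $1/m$, and $p,z,\bar z$ the weight $1/2$. The kinetic energy is still quadratic in the momenta. Hence $H$ equals $H_0=J+\frac12p^2-ay^m$ plus terms of weight at least $1+1/m$.

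We remove all monomials containing $z^j\bar z^k$ with $j\neq k$, in order of increasing weight, by the time-one flow of a generator $F$ of weight at least $1+1/m$. The Poisson bracket lowers the total weight by $1$ in $(z,\bar z)$ and by $1-\kappa$ in $(y,p)$. Adding a term $F_\nu$ of weight $\nu$ to $F$ therefore leaves lower weights unchanged. It changes the part of weight $\nu$ by $\{J,F_\nu\}$ if $m\ge3$, and by $\{H_0,F_\nu\}$ if $m=2$.

The bracket with $J$ multiplies $z^j\bar z^k$ by $\pm i\omega(j-k)$, while the bracket with $\frac12p^2-ay^2$ has real eigenvalues. So each step has a unique solution among the terms with $j\ne k$, and that solution is odd under time reversal.

By Borel's lemma, the resulting formal series is the Taylor series of a smooth odd $F$. Its flow commutes with time reversal. Keeping the names of the variables, we obtain

$$H=K(y,p,J)+H_1 , \tag{9}$$

where $K-H_0$ has weight at least $1+1/m$ and $H_1$ has vanishing Taylor series. The transformation is tangent to the identity, and it changes $x'$ and $y$ by terms of weight at least $\frac12+\frac1m$.

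If A is straight, $H$ has no terms linear in $z,\bar z$. We then choose $F$ to vanish to second order on the plane $z=0$, which thus remains invariant. If $V$ is even in $x$, we make all choices invariant under $z\to-z$.

### 2.3. The Poincaré map

Put

$$h=J+\epsilon,\qquad r=h+\tfrac12p^2 .$$

Near the origin, the equation $H=-\epsilon$ forces $ay^m\sim r$. We rescale $y$ by $\rho^{1/m}$, $(p,z)$ by $\rho^{1/2}$, and $\epsilon$ by $\rho$. On the set $\frac12\le r/\rho\le2$, the equation becomes $ay^m=r+O(\rho^{1/m})$ in the scaled variables, and $H_1$ contributes $O(\rho^N)$ for every $N$. These estimates hold with all derivatives.

The implicit function theorem gives, for small $r>0$, a unique small positive solution

$$y=Y(p,J,\epsilon)+Y_1(p,z,\epsilon),\qquad \partial_p^{\,l}\partial_{J,\epsilon}^{\,k}\big[Y-(r/a)^{1/m}\big]=O(r^{2/m-k-l/2}). \tag{10}$$

Here $Y$ solves $K=-\epsilon$, and all derivatives of $Y_1$ are $O(r^N)$ for every $N$.

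On this surface $\dot p=-H_y\sim may^{m-1}>0$. We may therefore use $p$ as time:

$$\frac{dz}{dp}=-i\omega\,\frac{\partial(Y+Y_1)}{\partial\bar z}. \tag{11}$$

We fix a small $p_0>0$. For $0\le p\le p_0$ we remove the flow of $Y$ by the area preserving substitution

$$z=e^{i\varphi}w,\qquad \varphi(p,J,\epsilon)=\varphi_0+\omega\int_p^{p_0}Y_J(\tilde p,J,\epsilon)\,d\tilde p , \tag{12}$$

with a constant $\varphi_0$ to be chosen below. The motion of $w$ is generated by $Y_1(p,e^{i\varphi}w,\epsilon)$.

By (10), each derivative of $\varphi$ is bounded by a power of $1/r$. All derivatives of the new Hamiltonian are therefore still $O(r^N)$, so it is smooth even at $r=0$. Consequently *$w(p_0)$ is a smooth function of $w(0)$ and $\epsilon\geq0$, including the point $w(0)=\epsilon=0$.*

On the tail $t\to-\infty$ of A we have $r>0$, and the old and new $y$ have ratio tending to one. This tail thus lies on the surface (10), and it is the solution with $w(0)=\epsilon=0$.

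At the outer turning point of A we take Cartesian coordinates $(x_1,x_2)$, centered there, with $\partial V/\partial x_2\ne0$. For straight A we take $x_1=x$. The section $p_2=0$ of the energy surface is transverse to the flow and has coordinates $(s,u)=(x_1,p_1)$. Time reversal acts on it as $u\to-u$.

Let $f(s,u,\epsilon)$ be the value $w(0)$ of the trajectory that arrives at $(s,u)$. The flight from $p=p_0$ to this section takes a finite time. Hence $f$ is smooth, and it has a constant positive Jacobian in $(s,u)$. By choosing $\varphi_0$ and multiplying $s,u$ by positive constants, we achieve

$$f=s+(b+i)\,u+O(s^2+u^2+\epsilon),\qquad d_1={\rm Im}\,f_\epsilon(0,0,0). \tag{13}$$

This defines $b$ and $d_1$. For straight A we have $f(0,0,\epsilon)\equiv0$.

Write $\Phi(J,\epsilon)=\varphi(0,J,\epsilon)$ and

$$f_\pm=f(s,\pm u,\epsilon),\qquad z_\pm=e^{i\Phi(|f_\pm|^2,\epsilon)}f_\pm .$$

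The trajectory through $(s,u)$ has left the section $p=0$ at $z_+$. By time reversal it returns there at $\bar z_-$. In the coordinate $w=e^{-i\Phi}z$, the Poincaré map is therefore exactly

$$P(w)=e^{-2i\Phi(|G(w)|^2,\epsilon)}\,G(w),\qquad G(w)=Sw+O(|w|^2+\epsilon). \tag{14}$$

Here $G:f_+\mapsto\bar f_-$ is area preserving and smooth in $(w,\epsilon)$, and $S$ is the shear in (8). Thus $b=0$ means precisely that, at $\epsilon=0$, one turn conserves $J$ to leading order.

All singular behavior is contained in $\Phi$. We insert (10) into (12) and use

$$\int_0^\infty\big(h+\tfrac12p^2\big)^{-3/2-\kappa}dp=\sqrt{\frac\pi2}\;\frac{\Gamma(1+\kappa)}{\Gamma(\frac32+\kappa)}\,h^{-1-\kappa}.$$

This gives

$$\Phi_J,\ \Phi_\epsilon=-c\,h^{-1-\kappa}\,[1+O(h^{1/m})],\qquad \partial^k_{J,\epsilon}\Phi=O(h^{-k-\kappa})\quad(k\geq1). \tag{15}$$

Integration yields, as $h\to0$,

$$\Phi=c\ln(1/h)+{\rm const}+o(1)\quad(m=2),\qquad \Phi\sim(c/\kappa)\,h^{-\kappa}\quad(m\ge3). \tag{16}$$

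### 2.4. The bifurcation cascade

The single-turn orbits are the solutions of $z_+=\bar z_-$. Librations have $u=0$, and rotations have $u\ne0$. We work in a small box around $(s,u,\epsilon)=0$, and $o(1)$ refers to the approach to this point.

*Rotations.* We first need $|f_+|=|f_-|$. The quotient $(|f_+|^2-|f_-|^2)/4u$ is smooth and even in $u$, and by (13) it equals $bs+O(s^2+u^2+\epsilon)$. Since $b\neq0$, it vanishes on a unique surface $s=s_R(u,\epsilon)=O(u^2+\epsilon)$, which is even in $u$.

Two distinct complex numbers of equal modulus are conjugate if and only if their difference is imaginary. On this surface the remaining condition is therefore

$$\Theta_R(u,\epsilon)\equiv\Phi(J,\epsilon)+\vartheta=n\pi,\qquad J=|f_+|^2,\quad \vartheta=\arg\frac{f_+-f_-}{2iu}, \tag{17}$$

with integer $n$. Both $J$ and $\vartheta$ are smooth and even in $u$. At the origin, $\vartheta=-\arctan b$, $J_{uu}=2(1+b^2)$ and $J_\epsilon=0$. Thus (15) gives

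$$\partial_u\Theta_R=-2(1+b^2)\,c\,h^{-1-\kappa}\,u\,[1+o(1)],\qquad \partial_\epsilon\Theta_R=-c\,h^{-1-\kappa}[1+o(1)].$$

Moreover, $\Theta_R$ diverges at the origin and is bounded on the outer sides of the box. For large $n$, the level set (17) is hence the graph of an even function $\epsilon(u)$. It has a non-degenerate maximum $\epsilon_n^R$ at $u=0$ and decreases to zero on both sides. Since $J=O(\epsilon^2)$ at $u=0$, and $\kappa<1$,

$$\Phi(0,\epsilon_n^R)=n\pi+\arctan b+o(1). \tag{18}$$

The orbit at $u=0$ is a libration. Librations are the solutions of

$${\rm Im}\,\big[e^{i\Phi}f(s,0,\epsilon)\big]=0 . \tag{19}$$

At the point in question, the $s$ derivative of the left side is

$$\sin\Phi+o(1)+O(J\Phi_J)=\pm b/\sqrt{1+b^2}+o(1)\neq0 .$$

So exactly one smooth family of librations passes through this point, and the bifurcation is a pitchfork. For straight A that family is A$_\epsilon$. This proves (a).

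*Librations.* We define $\epsilon_n^L$ by

$$\Phi(0,\epsilon_n^L)=n\pi . \tag{20}$$

Eqs. (16), (18) and (20) prove (4).

We now use Malgrange's preparation theorem ([11], Theorem 7.5.5). A smooth complex function of $(s,\epsilon)$ that vanishes at the origin, with nonzero $s$ derivative, is locally a smooth non-vanishing multiple of $s-\zeta(\epsilon)$, where $\zeta$ is smooth and complex. We extend $f$ smoothly to $\epsilon<0$ and shift $s$ by ${\rm Re}\,\zeta=O(\epsilon)$. Then

$$f(s,0,\epsilon)=q(s,\epsilon)\,[s+id(\epsilon)],\qquad q(0,0)=1,\quad d=d_1\epsilon+O(\epsilon^2).$$

For straight A we have $d\equiv0$, and $s=0$ is the orbit A$_\epsilon$. Apart from this solution, (19) reads

$$\Theta_L(s,\epsilon)\equiv\Phi(J,\epsilon)+\arg q+\gamma=n\pi,\qquad J=|q|^2(s^2+d^2). \tag{21}$$

Here $\gamma=\arg(s+id)$ modulo $\pi$, and we take $\gamma=0$ when $d=0$. From (15),

$$\partial_s\Theta_L=-2c\,s\,h^{-1-\kappa}[1+o(1)]-\frac{d}{s^2+d^2}+O(1). \tag{22}$$

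For $s^2\ge\epsilon$ the first term is large and the others are bounded. In particular, at $\epsilon=0$ Eq. (21) has exactly one solution of each sign of $s$. These are L$_n$ and L$'_n$. For $\epsilon>0$ it follows that $\Theta_L$ has a maximum in $s$, and that all its critical points lie in $s^2<\epsilon$, where $h\asymp\epsilon$.

Let A be straight. By (22), a critical point has $s=O(\Delta)$, and (15) gives $\partial_s^2\Theta_L\sim-2/\Delta$ there. Every critical point is thus a strict maximum, so there is only one. The maximum exceeds $\Theta_L(0,\epsilon)=\Phi(0,\epsilon)+o(1)$ by $O(\Delta)$. Since $\partial_\epsilon\Theta_L\sim-ch^{-1-\kappa}$ everywhere, the level set (21) is the arc described in (b). If $V$ is even in $x$, then $\Theta_L$ is even in $s$ and the arc turns at $s=0$.

Let now $d_1\ne0$. Replacing $s$ by $-s$ if necessary, we may take $d>0$ and $-\pi<\gamma<0$. Put

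$$s_*=(d\Delta/2)^{1/3}\asymp\epsilon^{(2+\kappa)/3},\qquad\text{so that}\qquad \Delta=O(d),\quad d\ll s_*\ll\sqrt\Delta .$$

For $s^2<\epsilon$, the moduli of the first two terms in (22) add up to at least a constant times $s_*/\Delta$, which diverges. At a critical point these terms must therefore cancel to leading order. This requires $s<0$ and $|s|(s^2+d^2)\asymp s_*^3$, whence $h\sim\epsilon$ and $s\sim-s_*$. There

$$\partial_s^2\Theta_L\sim-\frac2\Delta-\frac{2d}{s_*^3}=-\frac6\Delta,\qquad \partial_\epsilon\Theta_L=-\frac{1+o(1)}{\Delta}+O\Big(\frac1{s_*}\Big)\sim-\frac1\Delta .$$

Again there is exactly one critical point, a maximum. Its value is $\Phi(0,\epsilon)-[3+o(1)]\,s_*^2/\Delta$, and it decreases with $\epsilon$. So (21) has two solutions for $\epsilon$ below, and none for $\epsilon$ above, a tangent bifurcation at

$$\epsilon=\epsilon_n^L-[3+o(1)]\,\big(|d_1|\,\epsilon_n^L\Delta_n/2\big)^{2/3}. \tag{23}$$

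Along a continuous family of librations with $\epsilon>0$, the integer $n$ in (21) is constant. Hence $\Phi$ is bounded, $h$ stays away from zero, and the family cannot converge to A. As $\epsilon\to0$, we have $\gamma\to0$ on the branch with $s<0$ and $\gamma\to-\pi$ on the other. The two branches thus end in generations $n$ and $n+1$. This proves (b).

### 2.5. Scaling constants and stability

At $\epsilon=0$, comparing (17) with (18), and (21) with (20), gives $\Phi(J,0)=\Phi(0,\epsilon_n^X)+o(1)$. By (16), on the section $p=0$,

$$h=J\sim\epsilon_n^X . \tag{24}$$

This justifies the picture of a frozen longitudinal motion used in Ref. [3].

Since $dw/dp=O(r^N)$, Eq. (10) shows that the minimum of $y$ is attained where $r\sim\epsilon_n^X$. During the next time $2\pi/\omega$ we still have $r=O(\epsilon_n^X)$, because $\dot p=O(r^{1/2})$. Meanwhile $\dot z=-i\omega z\,[1+o(1)]$. The normalizing transformation changes $x'$ and $y$ only by $O(r^{1/2+1/m})$, which is negligible for both. This proves (5), and (6) follows from (4).

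At a fixed point $w$ of (14), the derivative is

$$DP\,\eta=e^{-2i\Phi}DG\,\eta-4\Phi_J\,{\rm Re}\big(\overline{G(w)}\,DG\,\eta\big)\,iw .$$

The second term has rank one, so

$${\rm tr\,M}={\rm tr}\,(e^{-2i\Phi}DG)-4\Phi_J\,{\rm Re}\big(\overline{G(w)}\,DG(iw)\big). \tag{25}$$

Let $\epsilon=0$. The matrix $e^{-2i\Phi}DG$ is bounded, has determinant one, and fixes $w/|w|$ up to $o(1)$. Its trace is therefore $2+o(1)$.

By (13), $w$ is asymptotically a real multiple of $b+i$ for rotations, and asymptotically real for librations. For these two directions, direct evaluation gives ${\rm Re}\,(\overline{Sw}\;S(iw))=\pm2b|w|^2$. Hence

$${\rm tr\,M}=2\pm8bc\,(\epsilon_n^X)^{-\kappa}\,[1+o(1)],$$

which with (4) proves (d).

### 2.6. Limit map and entropy

Let $m\ge3$, $w=\sqrt{\Delta_n}\,W$ and $\epsilon=\epsilon_n^L-\mu\Delta_n$. Since $0<\kappa<1$, we have $\Delta_n\ll\epsilon_n^L\ll\sqrt{\Delta_n}$. The second inequality gives $G(w)/\sqrt{\Delta_n}\to SW$. The first, with (15) and (20), gives

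$$\Phi(j\Delta_n,\epsilon)-n\pi\to\mu-j .$$

Both limits hold with all derivatives on bounded sets. Inserting them into (14) proves (e). Up to rotations, (8) is the classical map of a parametrically kicked nonlinear oscillator, as studied by Milburn [12].

For (f), we consider the points whose whole $P$-orbit lies in a fixed small closed disc around $w=0$. By (14) and (15),

$$\|DP\|\le C\,(1+Jh^{-1-\kappa})\le C'\epsilon^{-\kappa}.$$

Ruelle's inequality [13] bounds the entropy of any ergodic invariant measure by the sum of its positive Lyapunov exponents. An area preserving map has at most one such exponent. The variational principle then gives the upper bound in (f), which settles the case $m=2$.

For the lower bound with $m\ge3$ we use the anti-integrable method of Aubry and Abramovici [14]. Put $w=\sqrt\epsilon\,W$. Then $G(w)/\sqrt\epsilon\to SW$ with all derivatives, and the map $W\mapsto(|W|^2,|SW|^2)$ has Jacobian $-8b\ne0$ at $W=1$.

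There is hence a fixed closed interval $I$ around $1$ with the following property. For small $\epsilon$ and $j,j'\in I$, the equations $|w|^2=\epsilon j$ and $|G(w)|^2=\epsilon j'$ have a unique solution $w(j,j')$ with $W$ near $1$. The angles $\theta=\arg w$ and $\theta'=\arg G(w)$ are bounded in $C^1(I^2)$, uniformly in $\epsilon$.

By (14), the points $w(j_k,j_{k+1})$, $k\in\mathbb Z$, form an orbit of $P$ if and only if

$$2\Phi(\epsilon j_k,\epsilon)=2\pi n_k+\theta'(j_{k-1},j_k)-\theta(j_k,j_{k+1}) \tag{26}$$

with integers $n_k$. The left side is monotonic in $j_k$, with a slope of modulus $\asymp\epsilon^{-\kappa}$. So there are $\asymp\epsilon^{-\kappa}$ integers $n_k$ for which the right side always lies in its range.

For any sequence of such integers, inverting the left side turns (26) into a fixed-point equation on $I^{\mathbb Z}$. This is a contraction in the supremum norm, with constant $O(\epsilon^\kappa)$. Its unique solution depends continuously on $(n_k)$ in the product topology, because each iterate involves only finitely many symbols at each site. The orbit in turn determines $(n_k)$ through (26). Thus $P$ contains a full shift on $\asymp\epsilon^{-\kappa}$ symbols, which completes the proof. ∎

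## 3. Results for specific two-dimensional potentials

For a straight orbit, $b$ follows from a one-dimensional scattering problem, as is known for harmonic saddles [10]. Let $\eta_1,\eta_2$ be the even and odd solutions of

$$\ddot\eta+Q(t)\,\eta=0,\qquad Q=V_{xx}(0,y_A(t)),\qquad \eta_1(0)=\dot\eta_2(0)=1 .$$

They are the variations of A in the directions $s$ and $u$. The coordinate changes of Sect. 2.2 are tangent to the identity, and on A the linearization of (12) is a rotation. Hence the angle from $\omega\eta_1+i\dot\eta_1$ to $\omega\eta_2+i\dot\eta_2$ tends to $\arg(b+i)$ as $t\to-\infty$. Since the Wronskian is one,

$$b=\lim_{t\to-\infty}\frac{\omega^2\eta_1\eta_2+\dot\eta_1\dot\eta_2}{\omega}=\frac1\omega\int_0^\infty(Q-\omega^2)\,\frac{d(\eta_1\eta_2)}{dt}\,dt . \tag{27}$$

To first order in $Q-\omega^2$, the derivative in the integrand is $\cos2\omega t$. When $Q-\omega^2$ is integrable, $|b|$ is the modulus of the ratio of reflection and transmission amplitudes.

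### 3.1. The Hénon-Heiles potential

Centered at a saddle, the scaled HH potential is

$$V=\tfrac32x^2-x^2y-\tfrac12y^2+\tfrac13y^3 ,$$

so that $m=2$, $\omega=\sqrt3$, $\lambda=1$ and $Q=3-3/\cosh^2(t/2)$. The known reflection coefficient of this barrier ([15], §25) gives

$$|b|=\frac{\cosh(\pi\sqrt{47}/2)}{\sinh(2\pi\sqrt3)}\neq0 .$$

The reflection coefficient is nonzero for every positive barrier height, and the first order of (27) is negative. Hence $b<0$ by continuity.

The theorem thus proves (1). It also gives ${\rm tr\,M}\to2\mp4\sqrt3\,|b|\approx2\mp6.182$ for R$_n$ and L$_n$, which is the asymptotic formula of Fedotkin *et al.* [5].

### 3.2. Polynomial potentials with a non-harmonic saddle

For $m\ge3$, consider

$$V=\tfrac12\,(\omega^2+g\,y^{m-2})\,x^2-\tfrac12y^m+\tfrac12y^{2m-2}. \tag{28}$$

The orbit A is given by $y_A^{m-2}=1/(1+\nu^2t^2)$, with $\nu=(m-2)/2$. Thus $Q-\omega^2=g/(1+\nu^2t^2)$ is integrable. The Volterra series for $\eta_1,\eta_2$ then converge for all $g$, so $b$ is an entire function of $g$. By (27),

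$$b=\frac{\pi}{2\omega\nu}\,e^{-2\omega/\nu}\,g+O(g^2).$$

The theorem therefore applies for every $m\geq3$ and $\omega>0$, and for all $g$ outside a discrete set. In particular it applies for all small $g\neq0$.

### 3.3. Potentials with a curved orbit

We show that the case $d_1\ne0$ occurs for every $m$. Take one of the above potentials with $b\ne0$, and let $y_0$ be the outer turning point of A. Add the term

$$x\,[g_1k_1(y)+g_2k_2(y)],$$

where the smooth functions $k_i$ have compact support in $(0,y_0)$. For small $p_0$, the construction near the saddle is unaffected.

Let $u_0(\epsilon,g_1,g_2)$ be the momentum $p_x$ with which the trajectory with $w(0)=0$ reaches the outer section. An orbit A exists if $u_0=0$ at $\epsilon=0$. Differentiating $f=0$ along these trajectories shows that then $d_1\neq0$ exactly when $\partial_\epsilon u_0\neq0$.

The linearized equation $\delta\ddot x+Q\,\delta x=-k_i$ gives, at $g_1=g_2=0$,

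$$\frac{\partial u_0}{\partial g_i}=-\int k_i(y)\,\chi(y,\epsilon)\,dy,\qquad \chi=\frac{\eta_1}{\sqrt{-2\epsilon-2U(y)}} .$$

Here $\eta_1$ is the even solution along A$_\epsilon$, regarded as a function of $y$. At $\epsilon=0$, the functions $\chi$ and $\partial_\epsilon\chi$ diverge like $(y_0-y)^{-1/2}$ and $(y_0-y)^{-3/2}$, so they are linearly independent.

We can thus choose $k_1,k_2$ such that $(g_1,g_2)\mapsto(u_0,\partial_\epsilon u_0)|_{\epsilon=0}$ is locally invertible. There are then arbitrarily small $g_i$ with $u_0=0$ and $\partial_\epsilon u_0\ne0$. The condition $b\ne0$ persists by continuity. An arbitrarily slight bending of A can therefore break the family A$_\epsilon$ into infinitely many arcs, while (6) remains valid.

### 3.4. The diamagnetic Kepler problem

A hydrogen atom in a uniform magnetic field, with zero angular momentum along the field, has the scaled potential

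$$V=x^2/8-(x^2+y^2)^{-1/2}.$$

At the ionization threshold $\epsilon=0$, the straight orbit A comes from $y=-\infty$, hits the nucleus and returns. The accumulation of bifurcations of A$_\epsilon$ is known [16], and Tanner *et al.* [17] derived asymptotic laws for long orbits at positive energy. Our proof applies after two changes.

*The end at infinity.* Put $v=-1/y$ and give it weight one. With $\omega=\frac12$, the Hamiltonian is smooth in $(v,p,z)$ and equals $J+\frac12p^2-v$ plus terms of weight at least four. Since $\{v,p\}=v^2$, smooth generators have smooth flows that preserve the sign of $v$. The bracket in $(v,p)$ raises the weight by $\frac12$, so Sect. 2.2 applies as for $m\ge3$.

The energy equation now gives $Y=-1/r+O(r^2)$, with the corresponding derivative bounds. Again all derivatives of $Y_1$ are $O(r^N)$, and $\dot p\sim v^2>0$. Eqs. (11) and (12) are unchanged. Eq. (15), with relative error $o(1)$, and the second formula of (16) hold with

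$$\kappa=\tfrac32,\qquad c=3\pi/(8\sqrt2).$$

*The collision.* We use semiparabolic coordinates $x=X_1X_2$, $y=\frac12(X_2^2-X_1^2)$, with $dt=(X_1^2+X_2^2)\,d\tau$. They give the regular system

$$\tfrac12(P_1^2+P_2^2)+(X_1^2+X_2^2)\big(\epsilon+\tfrac18X_1^2X_2^2\big)=2,$$

in which $(X,P)$ and $(-X,-P)$ are identified. As outer section we take $X_1=0$, $P_1>0$, with $(s,u)=(P_2,-X_2)$. Time reversal again acts as $u\to-u$.

On A we have $|y|^3=9t^2/2$, so $Q=\frac14+2/(9t^2)$. The variations in $s$ and $u$ correspond to odd and even $\delta X_2(\tau)$. They are therefore the solutions $|t|^{1/2}J_{\pm1/6}(|t|/2)$, where $J_{\pm1/6}$ are Bessel functions. Their asymptotic phases differ by $\pi/6$, whence $|b|=\cot(\pi/6)=\sqrt3$.

The inequality $\kappa<1$ was used in Sect. 2 only to control terms caused by $f(0,0,\epsilon)$, which vanishes here. All statements for straight orbits and $m\ge3$ thus hold with $\kappa=\frac32$. We obtain

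$$\epsilon_n^X\sim\tfrac12(2n)^{-2/3},\qquad x_n\sim2(2n)^{-1/3},\qquad |y_n|\sim2(2n)^{2/3},\qquad |{\rm tr\,M}|\sim12\sqrt3\,\pi n . \tag{29}$$

Hence $\delta=2^{2/3}$, $\alpha=2^{1/3}$ and $\beta=2^{-2/3}$, which is (6) with $m=-1$. The entropy per return near the field axis is $\frac32\ln(1/\epsilon)+O(1)$.

## 4. Summary and conclusions

We have proved that the relation $\alpha=\beta=\sqrt\delta$ of Ref. [3] is the case $m=2$ of the law $\alpha^2=\beta^m=\delta$. This law holds for straight and curved orbits at a barrier top of any finite order, provided that $b\neq0$.

Non-harmonic saddles differ from harmonic ones in three ways. First, the self-similarity relates generations $n$ and $2n$, and its three constants are distinct and universal, as in the Feigenbaum scenario. Second, the rescaled Poincaré map tends to the map (8), which depends on the potential only through $b$. Third, the stability traces at the saddle energy and the entropy per return, both bounded for $m=2$, diverge for any nonzero $b$. By (4) and (f), this entropy equals the logarithm of the number of generations already born, up to a bounded term.

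Curvature of the orbit leaves the pitchfork cascade of rotations and the scaling constants intact. When $d_1\ne0$, it replaces the parent family by a sequence of separate arcs of librations, each born in a tangent bifurcation.

Our results are asymptotic in $n$ and concern one saddle, at energies up to the barrier top. We have not treated the case $b=0$. For curved orbits with $d_1=0$, the theorem applies but leaves open how the librations are born.
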